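# Closing in on displaced radiative decays of compressed gluinos at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract**

When the gluino and the lightest neutralino are close in mass, the loop-induced decay $\tilde g\to g\tilde\chi^0$ can dominate. With heavy squarks it occurs away from the interaction point. Displaced-vertex limits on compressed three-body decays do not directly cover this mode, whose visible final state is massless at lowest order. We compute in closed form the hadronic mass spectrum generated by QCD radiation and derive an inequality that converts three-body limits into limits on the radiative decay. Under three stated assumptions on the selection efficiency, Run 2 data give $m_{\tilde g}>1.41$ TeV for mass splittings of 100–200 GeV and decay lengths of 1–30 mm. The bound rises to 1.60 TeV at a splitting of 200 GeV and holds for any mixture of the radiative and light-quark modes. It lies about 100–200 GeV beyond the reach of inclusive Run 2 searches at the same splitting. We do not improve the limit for prompt decays.

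## 1 Introduction and motivation

Chalons and Sengupta [1] proposed the decay $\tilde g\to g\tilde\chi^0$ as a probe of small splittings $\Delta=m_{\tilde g}-m_{\tilde\chi}$. They found that it dominates for a higgsino-like neutralino up to $\Delta\simeq200$ GeV. Assuming a prompt decay with unit branching ratio, they excluded degenerate spectra up to 750 GeV with Run 1 data.

The present situation depends on the gluino lifetime.

- **Prompt decays.** Jets plus missing energy (MET) searches exclude nearly degenerate gluinos up to about 1.2 TeV [2,3]. For light-flavour decays, the largest neutralino mass excluded in [2] at any splitting is 1.2 TeV.
- **Very long lifetimes.** Ionisation and time-of-flight searches, which do not need to see the decay, reach 2.1–2.2 TeV [4].
- **Decays inside the tracker.** An inclusive search gives about 1 TeV for compressed spectra [5]. Displaced vertices, advocated for compressed gluinos in [6,7], give 1.6–1.8 TeV [8,9], and the ATLAS analysis was recently updated [10]. These limits assume $\tilde g\to q\bar q\tilde\chi^0$.

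Displaced decays to a gluon have been constrained when the invisible particle is light [9,11]. We know of no Run 2 vertex limit on the compressed radiative decay, and the three-body limits cannot simply be reused. ATLAS requires a vertex mass above 10 GeV, and CMS imposes a cut on the vertex resolution that disfavours collimated tracks. A decay to one gluon of modest energy therefore relies on QCD radiation to be selected.

In this work we compute that radiation and use it to bound the signal efficiency from below. Rescaling published limits is familiar from simplified-model studies [12], and the comparison we use is the standard stochastic ordering [13]. The new elements are the hadronic mass spectrum of the compressed decay, the conversion factors that follow from it, and the resulting limits. No events are simulated, so the limits depend on assumptions about the detector response, which we list in Section 3.

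Section 2 derives the spectrum, Section 3 sets the limits and Section 4 discusses prospects. The Appendix checks our matrix elements against known results.

## 2 The radiative gluino decay beyond lowest order

With heavy squarks, the decay is described by dipole operators [14,15],

$$
\mathcal L=\frac{g_s}{2}\,\overline{\tilde\chi^0}\,\sigma^{\mu\nu}(d_B+i d_E\gamma_5)\,\tilde g^a G^a_{\mu\nu}. \tag{1}
$$

We work to leading order in $\Delta/m_{\tilde g}$, which is at most 0.15 below. Both fermions are then static and the hadrons carry total energy $\Delta$. Up to signs, Eq. (1) reduces to $g_s\,\boldsymbol\sigma\cdot(d_B\mathbf B^a+d_E\mathbf E^a)$ between two-component spinors. The lowest-order width is

$$
\Gamma_0=g_s^2(d_B^2+d_E^2)\int\!\frac{d^3k}{(2\pi)^32\omega}\,2\pi\delta(\Delta-\omega)\,2\omega^2=4\alpha_s(d_B^2+d_E^2)\Delta^3 . \tag{2}
$$

The $\mathbf E\cdot\mathbf B$ interference is parity odd and drops out of all unpolarised distributions below.

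For higgsinos and a common stop mass $\tilde m$, the known one-loop width [1,14,15], summed over the two neutral states, becomes

$$
\Gamma_0=\frac{\alpha_s^2m_t^4\,\Lambda_t^2\,\Delta^3}{8\pi^3v^2\sin^2\!\beta\;\tilde m^4},\qquad \Lambda_t=\ln\frac{\tilde m^2}{m_t^2}-1 .
$$

With $v=174$ GeV and running values $\alpha_s=0.09$ and $m_t=150$ GeV,

$$
c\tau\simeq0.25\ {\rm mm}\;\sin^2\!\beta\left(\frac{\tilde m}{100\ {\rm TeV}}\right)^4\left(\frac{100\ {\rm GeV}}{\Delta}\right)^3\left(\frac{12}{\Lambda_t}\right)^2 . \tag{3}
$$

At $\Delta=150$ GeV, decay lengths of 1–100 mm correspond to $\tilde m\simeq200$–$700$ TeV. This is well below $10^4$ TeV, the scale up to which the decay was regarded as prompt in [1]. Equation (3) omits the resummation of [15] and serves only as a guide. Our limits are stated in terms of $c\tau$.

**Two-parton final states.** Set $\Delta=1$. Let the partons have energies $x$ and $y=1-x$, opening angle $\theta$ and total momentum $q$. Define

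$$
z=xy,\qquad u=\sin^2\frac\theta2,\qquad \rho=q^2=4zu .
$$

In ordinary units $\rho=M^2/\Delta^2$, where $M$ is the hadronic invariant mass. The two-parton phase space, including the factor $2\pi\delta(1-x-y)$, is $z\,dx\,du/(8\pi^3)$. Dividing by Eq. (2) gives

$$
\frac{d\Gamma}{\Gamma_0}=\bar\alpha\;\mathcal C\,z\sum_{\rm pol}|\mathcal F|^2\,dx\,du,\qquad\bar\alpha=\frac{\alpha_s}{2\pi}. \tag{4}
$$

Here $\mathcal F=\mathcal E$ or $\mathcal B$ is the matrix element of the field with its coupling and colour factor removed. We have $\mathcal C=C_A/2$ for two identical gluons and $\mathcal C=T_F$ for each quark flavour, with $C_A=3$ and $T_F=1/2$.

For gluons, choose polarisations $e_i^\mu=(0,\mathbf e_i)$, so that emission from the static gluino vanishes. The three-gluon vertex and the quadratic term of $G_{\mu\nu}$ give

$$
\mathcal E=\frac{\mathbf j-\mathbf q\,j^0}{\rho},\qquad
\mathcal B=\frac{\mathbf q\times\mathbf j}{\rho}+\mathbf e_1\times\mathbf e_2,
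$$

$$
j^\mu=(\mathbf e_1\!\cdot\mathbf e_2)(k_1-k_2)^\mu+2(\mathbf k_2\!\cdot\mathbf e_1)e_2^\mu-2(\mathbf k_1\!\cdot\mathbf e_2)e_1^\mu . \tag{5}
$$

Write $s=\sin(\theta/2)$ and $c=\cos(\theta/2)$, and take $\mathbf k_1=x(c,-s,0)$ and $\mathbf k_2=y(c,s,0)$. A polarisation basis is $\mathbf n=(0,0,1)$ together with $\mathbf t_1=(s,c,0)$ and $\mathbf t_2=(-s,c,0)$. Substitution in Eq. (5) gives Table 1.

| $(\mathbf e_1,\mathbf e_2)$ | $\lvert\mathcal E\rvert^2$ | $\lvert\mathcal B\rvert^2$ |
|---|---|---|
| $(\mathbf n,\mathbf n)$ | $1/u$ | $(1-u)/u$ |
| $(\mathbf t_1,\mathbf n)$ | $(1-u)/(ux^2)$ | $(1-u)/(ux^2)+1$ |
| $(\mathbf n,\mathbf t_2)$ | $(1-u)/(uy^2)$ | $(1-u)/(uy^2)+1$ |
| $(\mathbf t_1,\mathbf t_2)$ | $P+4u-3$ | $P$ |
| Sum | $2P+4u-2$ | $2P+2$ |

*Table 1: Squared two-gluon matrix elements, with $P=(1-u)(1-z)^2/(uz^2)$.*

For quarks, $j^\mu$ is the quark current and the term $\mathbf e_1\times\mathbf e_2$ is absent. The spin sum $4(k_1^\mu k_2^\nu+k_1^\nu k_2^\mu-g^{\mu\nu}\rho/2)$ gives $\sum|\mathcal F|^2=4[1-2z(1\pm u)]/\rho$, with the upper sign for $\mathcal B$. Therefore

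$$
\frac{1}{\Gamma_0}\frac{d\Gamma_B}{dx\,du}=\bar\alpha\left\{C_A\left[\frac{(1-u)(1-z)^2}{uz}+z\right]+T_Fn_f\,\frac{1-2z(1+u)}{u}\right\}, \tag{6}
$$

$$
\frac{1}{\Gamma_0}\frac{d\Gamma_E}{dx\,du}=\bar\alpha\left\{C_A\left[\frac{(1-u)(1-z)^2}{uz}+z(2u-1)\right]+T_Fn_f\,\frac{1-2z(1-u)}{u}\right\}. \tag{7}
$$

As $u\to0$, both reproduce the Altarelli–Parisi splitting functions.

**The hadronic mass spectrum.** Let

$$
b=\sqrt{1-\rho},\qquad t=\frac{1-b}{1+b},\qquad \ell=-\ln t .
$$

At fixed $\rho$ we have $|x-\tfrac12|\le b/2$. The integrals of $z$, $1$, $1/z$ and $1/z^2$ over this range are $b(2+\rho)/12$, $b$, $2\ell$ and $4\ell+8b/\rho$, respectively. Using $du=d\rho/(4z)$, we find $d\Gamma/d\rho=\Gamma_0\,\bar\alpha\,w(\rho)$, where

$$
w_B=C_A\left[\frac{2\ell}{\rho}-\frac{23b}{6\rho}+\frac b{12}\right]+T_Fn_f\frac{2b^3}{3\rho},\qquad
w_E=w_B+C_A\left[\frac{\rho\ell}{4}-\frac b2\right]+T_Fn_f\,b . \tag{8}
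$$

For $n_f\ge3$ we have $w_E\ge w_B$. The magnetic spectrum is thus a lower bound for every neutralino composition and CP phase, and we use it from now on. We also discard $b\bar b$ final states, which have their own secondary vertices, and set $n_f=4$.

Since $d\rho/\rho=[1/t-2/(1+t)]\,dt$, the integrated tail is

$$
\Sigma(\rho)=\int_\rho^1w_B\,d\rho'=3\ell^2-\pi^2+12\ell\ln(1+t)-12\,{\rm Li}_2(-t)-\frac{61}{6}(\ell-2b)-\frac{13}{18}b^3 . \tag{9}
$$

For the fraction of decays with $M^2>\rho\Delta^2$ we use

$$
S(\rho)=1-e^{-\bar\alpha\Sigma(\rho)},\qquad\alpha_s=0.118 . \tag{10}
$$

This is exact at $\mathcal O(\alpha_s)$ and exponentiates the leading double logarithm in the usual way [16]. It is smaller than the fixed-order value $\bar\alpha\Sigma$. Our coupling is also on the low side, because the relevant transverse momenta lie below $M_Z$. Other $\mathcal O(\alpha_s^2)$ terms and hadronisation corrections are not included.

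**Three-body decays.** We also need the mass spectrum of $\tilde g\to q\bar q\tilde\chi^0$. The neutralino phase space is proportional to $b\,d\rho$. For massless quarks, heavy-squark exchange gives vector and axial currents, whose tensor integrates to a multiple of $q^\mu q^\nu-g^{\mu\nu}q^2$.

A transition that does not act on the heavy spin selects the time component of this tensor, $b^2$. A spin-dependent transition selects its spatial trace, $1+2\rho$. An event generator may instead use a constant matrix element. The three normalised tails are, respectively,

$$
(1-\rho)^{5/2},\qquad(1-\rho)^{3/2}\left(1+\tfrac23\rho\right),\qquad(1-\rho)^{3/2}.
$$

The function $\sqrt{1-\rho}\,(1+2\rho/3)$ has its maximum, 1.0143, at $\rho=1/6$. The tail $S_3$ of any mixture of the three therefore satisfies

$$
(1-\rho)^{5/2}\le S_3(\rho)\le1.015\,(1-\rho). \tag{11}
$$

## 3 Constraining the displaced loop decay from existing 13 TeV analyses

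We use three published 95% CL exclusions for $\tilde g\to q\bar q\tilde\chi^0$. Each has a reference splitting $\Delta_0$ and excludes gluinos up to a mass $m_0$.

- **R1**, CMS [9]: $\Delta_0=50$ GeV and $m_0=1600$ GeV, for $1\le c\tau\le30$ mm.
- **R2**, CMS [9]: $\Delta_0=100$ GeV and $m_0=1800$ GeV, for $1\le c\tau\le100$ mm.
- **R3**, ATLAS [8]: $\Delta_0=100$ GeV and $m_0=1820$ GeV, at the most sensitive lifetime in the range 0.02–4 ns.

Each search requires MET and at least one vertex with five or more tracks. We treat each as a counting experiment.

Compare the reference signal with a radiative signal of the same gluino mass and lifetime, and with $\Delta\ge\Delta_0$. Production, initial-state radiation, R-hadron formation and decay positions have identical distributions in the two. Denote these variables by $\xi$. We make the following assumptions.

- **A1.** The event-level selection is decided by the recoil against initial-state radiation, and hence by $\xi$. Given $\xi$, the two vertices are reconstructed independently.
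- **A2.** In the reference signal, the probability $p_i(\xi,M)$ that gluino $i$ gives a selected vertex does not decrease with $M$. A more energetic $gg$ or light $q\bar q$ system of mass $M$ is selected with probability at least $p_i(\xi,\min(M,\Delta_0))$.
- **A3.** At fixed $\Delta_0$ and $c\tau$, the reference efficiency does not fall when the gluino mass is lowered from $m_0$ to the mass being tested.

We assume nothing about the size of the efficiency or the position of its threshold.

**The efficiency inequality.** Suppose that, for some $0<\kappa\le1$,

$$
S(M^2/\Delta^2)\ge\kappa\,S_3(M^2/\Delta_0^2)\qquad\text{for all }0\le M\le\Delta_0 . \tag{12}
$$

Then A1 and A2 imply that the event efficiencies obey

$$
\varepsilon_{\rm rad}\ge\kappa\,\varepsilon_{\rm ref}. \tag{13}
$$

To prove this, fix $\xi$ and extend $p_i$ as a constant above $\Delta_0$. Write

$$
p_i(M)=\int_0^1dh\;\Theta\big(p_i(M)-h\big).
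$$

By A2, each step function selects all masses above some threshold not exceeding $\Delta_0$. Apply Eq. (12) at that threshold and integrate over $h$. The mass-averaged vertex probabilities then satisfy $\bar p_i^{\,\rm rad}\ge\kappa\bar p_i$.

The probability of at least one vertex increases with each $\bar p_i^{\,\rm rad}$, so it is at least

$$
\kappa(\bar p_1+\bar p_2)-\kappa^2\bar p_1\bar p_2\;\ge\;\kappa\,(\bar p_1+\bar p_2-\bar p_1\bar p_2).
$$

Multiplying by the event-level acceptance and averaging over $\xi$ gives Eq. (13).

**The conversion factor.** We now establish Eq. (12) for all thresholds at once. From Eq. (8),

$$
\frac{d(\rho w_B)}{db}=\frac{12}{1-b^2}-\frac{45}{4}+\frac{13}{4}b^2>0 .
$$

Thus $\rho w_B$ decreases with $\rho$, and $w_B'/w_B<-1/\rho$. It follows that

$$
\frac{d}{d\rho}\ln(-S')=\frac{w_B'}{w_B}+\bar\alpha w_B<\frac{\bar\alpha\rho w_B-1}{\rho}.
$$

At $\rho=0.02$ we have $\bar\alpha\rho w_B=0.41$. The right-hand side is therefore negative for all $\rho\ge0.02$, and $S$ is convex there. It lies above its tangent at any point $\rho_*$ of that range:

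$$
S(\rho)\ge A\,(1-\lambda^2\rho),\qquad A=S(\rho_*)+\rho_*|S'(\rho_*)|,\qquad\lambda^2=\frac{|S'(\rho_*)|}{A}. \tag{14}
$$

We use only tangents with $A<1/2$, while $S(0.023)>1/2$. A tail probability can only grow as $\rho$ decreases, so Eq. (14) extends down to $\rho=0$. In particular, we never need the perturbative formula below $M\simeq19$ GeV.

For $\Delta\ge\lambda\Delta_0$, Eq. (14) gives $S(M^2/\Delta^2)\ge A(1-M^2/\Delta_0^2)$. Together with Eq. (11), this proves Eq. (12) with $\kappa=A/1.015$. Table 2 lists five choices of tangent.

| $\rho_*$ | $\Sigma$ | $\rho_*w_B$ | $S$ | $\rho_*\lvert S'\rvert$ | $\lambda$ | $\kappa$ |
|---|---|---|---|---|---|---|
| 0.36 | 2.248 | 4.738 | 0.0413 | 0.0853 | 1.37 | 0.124 |
| 0.25 | 4.343 | 6.764 | 0.0783 | 0.1171 | 1.55 | 0.192 |
| 0.19 | 6.414 | 8.331 | 0.1135 | 0.1387 | 1.71 | 0.248 |
| 0.125 | 10.41 | 10.76 | 0.1776 | 0.1662 | 1.97 | 0.338 |
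| 0.0625 | 19.28 | 14.85 | 0.3038 | 0.1942 | 2.50 | 0.490 |

*Table 2: Conversion factors, valid for $\Delta\ge\lambda\Delta_0$. We round $\lambda$ up and $\kappa$ down.*

**Independence of the branching ratio.** The convex function $(1-\rho)^{5/2}$ lies above its tangent at $\rho=1/2$. Equation (11) then gives

$$
S_3(\rho)\ge0.618\,(1-\rho/0.7)\qquad(\rho\le0.7).
$$

Every row of Table 2 has $A<0.618$ and $\lambda^{-2}<0.7$. Three-body decays at splitting $\Delta$ therefore also satisfy Eq. (14), and so does any incoherent mixture of the two modes. The same $\kappa$ applies whenever

$$
{\rm BR}(\tilde g\to g\tilde\chi^0)+{\rm BR}(\tilde g\to q\bar q\tilde\chi^0)=1
$$

with light quarks $q$. The unit radiative branching ratio assumed in [1] is not needed.

**Mass limits.** By Eq. (13) and A3, the signal yield is at least that of an excluded reference point if

$$
\sigma(m_{\tilde g})\ge\frac{\sigma(m_0)}{\kappa}. \tag{15}
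$$

We use the 13 TeV gluino pair cross sections for decoupled squarks at approximate NNLO+NNLL [17], interpolating $\ln\sigma$ linearly:

| $m_{\tilde g}$ [TeV] | 1.2 | 1.3 | 1.4 | 1.5 | 1.6 | 1.7 | 1.8 | 1.9 | 2.0 |
|---|---|---|---|---|---|---|---|---|---|
| $\sigma$ [fb] | 98.5 | 52.2 | 28.4 | 15.7 | 8.87 | 5.07 | 2.93 | 1.71 | 1.01 |

The limits are given in Table 3. Its last column, $1200\ {\rm GeV}+\Delta$, is the most that the prompt light-flavour limit of [2] can give at that splitting. This is a demanding comparison, since it credits that search with its best neutralino reach and with no loss from displacement.

| Input | $c\tau$ [mm] | $\Delta\ge$ | $\sigma(m_0)/\kappa$ [fb] | **Limit on $m_{\tilde g}$** | Limit with $\kappa/2$ | $1200+\Delta$ |
|---|---|---|---|---|---|---|
| R1 | 1–30 | 99 | 26.2 | **1410** | 1300 | 1299 |
| R1 | 1–30 | 125 | 18.1 | **1480** | 1360 | 1325 |
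| R2 | 1–100 | 137 | 23.6 | **1430** | 1320 | 1337 |
| R2 | 1–100 | 155 | 15.3 | **1500** | 1390 | 1355 |
| R2 | 1–100 | 171 | 11.8 | **1550** | 1430 | 1371 |
| R2 | 1–100 | 197 | 8.67 | **1600** | 1480 | 1397 |
| R3 | most sensitive | 171 | 10.6 | **1570** | 1450 | 1371 |
| R3 | most sensitive | 197 | 7.78 | **1620** | 1500 | 1397 |

*Table 3: Gluino mass limits at 95% CL under A1–A3, for $\Delta\le200$ GeV. Masses are in GeV, and limits are rounded to 10 GeV.*

The new limits exceed the prompt comparison by about 100–200 GeV. They exceed the inclusive limit published for displaced compressed gluinos [5] by about 400–600 GeV.

Assumptions A1–A3 are physically motivated, but we have not validated them with a detector simulation. A1 neglects the contribution of the decay products to the MET, which is on average larger in our signal than in the reference. A3 neglects the slow change of the recoil and boost distributions with the gluino mass.

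A2 is most natural for ATLAS, whose cuts are on track number and vertex mass. Both are helped by more energy and by the larger colour charge of gluons. For CMS, a larger boost at fixed mass can worsen the vertex resolution, which acts in the opposite direction. The two experiments give similar limits in Table 3.

The sixth column shows the effect of losing a further factor of two, whether from these assumptions or from higher orders in Eq. (10). The limits fall by about 120 GeV. They then remain above the prompt comparison in the rows with $\Delta\ge155$ GeV and are comparable to it in the others.

## 4 Prospects

The factors in Table 2 depend only on $\Delta/\Delta_0$, so they apply to any other vertex search satisfying A1–A3. The cross section falls by a factor $e$ about every 180 GeV. Equation (15) then places the radiative limit at approximately

$$
m_{\tilde g}\simeq m_0-180\ {\rm GeV}\times\ln(1/\kappa). \tag{16}
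$$

The updated ATLAS search is reported to gain 200–300 GeV over [8] in its most sensitive regions [10]. We have not used its contours. As an illustration, a reference limit of 2.0 TeV at $\Delta_0=100$ GeV would give 1.74 TeV for $\Delta\ge171$ GeV and 1.80 TeV for $\Delta\ge197$ GeV. Reference limits at smaller $\Delta_0$ would extend the method to smaller splittings, until hadronisation controls the vertex mass.

A dedicated experimental interpretation would remove the need for A1–A3. It should include Eqs. (6) and (7) as matrix-element corrections, because large vertex masses come from hard, wide-angle emissions that a parton shower describes only approximately.

## 5 Conclusion

We have computed the $\mathcal O(\alpha_s)$ hadronic mass spectrum of the compressed decay $\tilde g\to g\tilde\chi^0$ for arbitrary dipole couplings. Under assumptions A1 and A2, a vertex search retains at least a third of its three-body efficiency when the splitting is twice the reference one.

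With A3, existing data then exclude gluinos up to 1.41 TeV for $100\le\Delta\le200$ GeV and $1\le c\tau\le30$ mm. At $\Delta=200$ GeV the limit is 1.60 TeV for $1\le c\tau\le100$ mm. These bounds hold for any mixture of radiative and light-quark decays. To our knowledge, they are the strongest on the compressed radiative mode at these lifetimes.

The improvement is confined to displaced decays and is conditional on the stated assumptions. For the prompt, degenerate spectrum at which [1] obtained 750 GeV, the best limit remains the Run 2 value of about 1.2 TeV.

## A Validation of the matrix elements

We check Eqs. (6) and (7) by computing the total width in $D=4-2\epsilon$ dimensions. Let $a=\alpha_s/4\pi$ and $L=\ln(\mu^2/4\Delta^2)$, and let $n^\mu$ be the gluino four-velocity.

**Virtual correction.** In Feynman gauge only one diagram has a scale. In it, a gluon from the gluino and a gluon from the operator merge into the outgoing gluon. With the Born field strength normalised to $k\wedge e$, the diagram equals

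$$
ig_s^2C_A\!\int\!\frac{d^Dl}{(2\pi)^D}\frac{(k-l)\wedge[-2(l\cdot e)\,n-2\Delta\,e]}{l^2(k-l)^2(-n\cdot l+i0)}
=aC_AN\left[-\frac{k\wedge e}{\epsilon^2(1-2\epsilon)}+\frac{\Delta\,n\wedge e}{\epsilon(1-\epsilon)}\right],
$$

where $N=e^{\epsilon(L+\gamma_E)}\Gamma(1-\epsilon)\Gamma(1+2\epsilon)$. The second structure contributes only to $\mathbf E$.

**Real emission.** The measure in Eq. (4) acquires the factor

$$
\frac{e^{\epsilon(L+\gamma_E)}}{\Gamma(1-\epsilon)}\,[z^2u(1-u)]^{-\epsilon}.
$$

There are now $D-3$ polarisations normal to the decay plane. The singular gluon term in Table 1 becomes $(D-2)P$, and the factor $D-2$ cancels against the Born rate. In the quark terms, $2z(1-u)$ becomes $2z(1-u)/(1-\epsilon)$, and the magnetic numerator remains the electric one minus $4zu$. All integrals are Euler beta functions.

In units of $2a\,e^{\epsilon L}\Gamma_0$, the contributions are:

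| | Electric | Magnetic minus electric |
|---|---|---|
| Virtual | $C_A\left(-\frac1{\epsilon^2}-\frac1\epsilon-3-\frac{5\pi^2}{12}\right)$ | $-C_A\left(\frac1\epsilon+1\right)$ |
| $gg$ | $C_A\left(\frac1{\epsilon^2}+\frac{17}{6\epsilon}+\frac{203}{18}-\frac{11\pi^2}{12}\right)$ | $\frac16C_A$ |
| $q\bar q$ | $-T_Fn_f\left(\frac2{3\epsilon}+\frac{20}9\right)$ | $-\frac23T_Fn_f$ |

The double poles cancel. The remaining poles are $a\beta_0/\epsilon$ in the electric case and $a(\beta_0-2C_A)/\epsilon$ in the magnetic case, with $\beta_0=11C_A/3-2n_f/3$. They are removed by the renormalisation of the coupling and of the static chromomagnetic operator [18]. In the $\overline{\rm MS}$ scheme,

$$
\frac{\Gamma_E}{\Gamma_0}=1+a\left[C_A\left(\frac{11}3L+\frac{149}9-\frac{8\pi^2}3\right)-n_f\left(\frac23L+\frac{20}9\right)\right],
$$

$$
\frac{\Gamma_B}{\Gamma_0}=1+a\left[C_A\left(\frac53L+\frac{134}9-\frac{8\pi^2}3\right)-n_f\left(\frac23L+\frac{26}9\right)\right].
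$$

The logarithms and rational constants agree with the known vacuum spectral functions of field-strength correlators [19], so we claim no novelty for these integrated expressions. The $\pi^2$ term depends on the Wilson-line configuration [20] and is not used as a check.
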